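\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\begin{document}
\title{Maximal suppression of gamma-ray signals by dark sector mixing\\ in leptophilic scalar dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixing between singlet and doublet dark leptons has been proposed as a way to relax the indirect search bounds on real scalar dark matter (DM). We determine how far this relaxation can go. For any number of charged dark leptons, with arbitrary masses above the DM mass and arbitrary mixings and phases, we bound the $\phi\phi\to\tau^+\tau^-$ cross section at every energy by three present-day rates: two-body annihilation, internal bremsstrahlung and the $\gamma\gamma$ line. The inequality holds at leading order for a massless lepton and contains no model parameter. In the singlet--doublet model we find a surface of large mixing on which the present-day two-body rate vanishes while the $v^4$ term that drives freeze-out is chirally enhanced. The ratio of the sharp photon yield to the $v^4$ coefficient is at least $2\alpha_{\rm em}/\pi=4.6\times10^{-3}$ without mixing. With mixing, its infimum lies between $1.48\times10^{-4}$ and $2.72\times10^{-4}$, and behaves as $\frac{16}{3\sqrt{15}}(\alpha_{\rm em}/\pi)^{3/2}$ for small $\alpha_{\rm em}$. One singlet and one doublet suffice to approach this value. For the symmetric mass matrix of the original proposal, we show that interference with the $\tau$ mass can cancel the two-body signal exactly, but that the photon floor of the unmixed model survives.
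\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The abundance of dark matter (DM), $\Omega_{\rm DM}h^2\simeq0.12$~\cite{Planck}, is naturally explained by the freeze-out of a weak scale particle. The same annihilations continue in galactic halos, so a thermal relic comes with a prediction for indirect searches. For a real scalar singlet $\phi$ that couples to leptons through vector-like dark leptons, this prediction is particularly valuable, because its scattering on nuclei is loop suppressed~\cite{Kawamura:2020,Biondini:2026}.

The case of one dark lepton is well understood. For a light final state lepton, the annihilation is $d$-wave, $\sigma v\simeq d\,v^4$, and the present-day signal comes from internal bremsstrahlung~\cite{Toma:2013,Giacchino:2013} and from loop-induced lines~\cite{Ibarra:2014,Giacchino:2014}. The formulae of Refs.~\cite{Toma:2013,Giacchino:2013} give a bremsstrahlung rate of at least $(2\alpha_{\rm em}/\pi)\,d$, the minimum being reached for a heavy mediator. This floor is what makes the model a target for gamma-ray telescopes. Ref.~\cite{Biondini:2026} gives its current status.

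Chakraborti and Islam~\cite{Chakraborti:2020} studied a $\tau$-philic model in which a dark doublet mixes with a dark singlet. They showed, on four numerical benchmark points, that the mixing can relax the Fermi-LAT bound on the portal coupling. The same fields, with both of the allowed Higgs Yukawa couplings, were studied by Kawamura, Okawa and Omura~\cite{Kawamura:2020,Kawamura:2022} and recently by Kawamura~\cite{Kawamura:2026}. Two regimes of pair annihilation are discussed in these works. When both lepton chiralities couple, it is $s$-wave and is as fast today as at freeze-out. When one coupling is small, it is $d$-wave as in the unmixed model. For Majorana DM, the effect of mediator mixing on the photon signals was computed in Ref.~\cite{Kumar:2016}, and annihilation rates were bounded by lepton form factors in Refs.~\cite{Fukushima:2013,Kumar:2016b}. To our knowledge, the largest suppression of the indirect signals that mixing can produce has not been determined.

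Here we answer this question analytically. We find a third regime, in which the chirality-flipping amplitude vanishes at threshold and yet dominates freeze-out. Its rate comes from terms that are left out of the $v^4$ coefficient in Ref.~\cite{Kawamura:2026}, and it violates the floor quoted above. We also prove an inequality, \cref{eq:main}, which limits every such mechanism. To summarise both results, let $a\equiv\alpha_{\rm em}/\pi$, and let ${\cal R}$ be the infimum of $(\sigma v_{\tau\tau\gamma}+2\,\sigma v_{\gamma\gamma})/d$ over all dark lepton sectors with no two-body $s$-wave. At leading order and for $m_\tau\to0$, we obtain
\begin{gather}
 1.48\times10^{-4}\le{\cal R}\le2.72\times10^{-4}\quad(\alpha_{\rm em}^{-1}=137.036)\,,
 \qquad
 {\cal R}=\frac{16}{3\sqrt{15}}\,a^{3/2}\left[1+{\cal O}(\sqrt a)\right]\quad(a\to0)\,.
 \label{eq:summary}
\end{gather}
Mixing thus lowers the known floor, $2a$, by a factor between 17 and 32, and changes its order in the fine structure constant.

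\cref{sec:model} sets up the model. In \cref{sec:relic} we derive the cross section relevant for freeze-out and locate the new regime. \cref{sec:signatures} contains the photon rates, the proof of \cref{eq:summary} and the application to the benchmarks of Ref.~\cite{Chakraborti:2020}. \cref{sec:conc} collects the results and their limitations.

\section{Model description}
\label{sec:model}
The $\mathbb Z_2$-odd fields of Ref.~\cite{Chakraborti:2020} are the real singlet $\phi$, a vector-like doublet $\varPsi=(\psi^0,\psi_1)^T$ of hypercharge $-1/2$ and a vector-like singlet $\xi$ of hypercharge $-1$. Keeping only the third lepton generation, their general fermion mass and Yukawa terms are~\cite{Kawamura:2020}
\begin{align}
 -{\cal L}\supset M_\varPsi\bar\varPsi\varPsi+m_\xi\,\bar\xi\xi
 +\left[y^D\phi\,\bar\ell_L\varPsi_R+y^S\phi\,\bar\tau_R\xi_L
 +y\,\bar\varPsi_LH\xi_R+\tilde y\,\bar\xi_LH^\dagger\varPsi_R+{\rm h.c.}\right].
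 \label{eq:lag}
\end{align}
We take these parameters real. Ref.~\cite{Chakraborti:2020} corresponds to $\tilde y=y$, which no symmetry of the theory enforces. As in that work, the Higgs portal coupling is taken to be negligible. The neutral dark lepton has mass $M_\varPsi$, and the charged ones have the mass term
\begin{gather}
 (\bar\psi_{1L},\bar\xi_L)\,{\cal M}\begin{pmatrix}\psi_{1R}\\ \xi_R\end{pmatrix},\qquad
 {\cal M}=\begin{pmatrix}M_\varPsi&\mu\\ \tilde\mu&m_\xi\end{pmatrix}=U_L\,{\rm diag}(M_1,M_2)\,U_R^T\,,\qquad
 (\mu,\tilde\mu)=\frac{v_H}{\sqrt2}\,(y,\tilde y)\,,
 \label{eq:mass}
\end{gather}
with $v_H=246$~GeV. In terms of the mass eigenstates $F_i$, the portal reads
\begin{gather}
 -{\cal L}\supset\phi\sum_i\bar\tau\,(l_iP_R+r_iP_L)\,F_i+{\rm h.c.}\,,
 \label{eq:portal}
\end{gather}
where $l_i=y^D(U_R)_{1i}$ and $r_i=y^S(U_L)_{2i}$.

Any number of dark doublets and singlets, mixed in any way, leads to \cref{eq:portal}. Unless we refer to \cref{eq:lag}, we therefore allow any number of $F_i$ and arbitrary complex $l_i,r_i$. The only restriction is $M_i>m_\phi$, so that $\phi$ is stable. Each process is computed at its lowest order in perturbation theory. We set $m_\tau=0$ except in \cref{sec:tau}, and use units with $m_\phi=1$ unless $m_\phi$ is shown. The following sums will recur:
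\begin{gather}
 A(t)=\sum_i\frac{l_ir_i^*M_i}{M_i^2-t}\,,\qquad
 A_n=\sum_i\frac{l_ir_i^*M_i}{D_i^{\,n+1}}\,,\qquad
 K_L=\sum_i\frac{|l_i|^2}{D_i^2}\,,\qquad
 K_R=\sum_i\frac{|r_i|^2}{D_i^2}\,,
 \label{eq:sums}
\end{gather}
where $D_i=M_i^2+1>2$. The $A_n$ are the Taylor coefficients of $A(t)$ at $t=-1$. Mixing can make the terms of $A_n$ cancel, whereas those of $K_{L,R}$ are all positive.

\section{Relic density analysis}
\label{sec:relic}
We begin with $\phi(k_1)\phi(k_2)\to\tau^-(p_1)\tau^+(p_2)$ at arbitrary energy. Let $s=4+\epsilon$, so that $\epsilon=v^2+{\cal O}(v^4)$ for a small relative velocity $v$. With $\theta$ the scattering angle in the centre of mass (CM) frame,
\begin{gather}
 t+1,\;u+1=-\frac\epsilon2\pm\frac{\sqrt{s\epsilon}}2\cos\theta\,,\qquad
 w\equiv(t+1)(u+1)\in\left[-\epsilon,\;\epsilon^2/4\right].
\end{gather}
The product of the two propagator denominators is therefore
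\begin{gather}
 N_i\equiv(M_i^2-t)(M_i^2-u)=D_i^2+D_i\,\epsilon+w\;\ge\;D_i^2\,.
 \label{eq:N}
\end{gather}
Using $\bar u(\slashed k_1+\slashed k_2)P_{L,R}\,v=0$, the sum of the $t$- and $u$-channel diagrams is, up to a phase,
\begin{gather}
 \bar u(p_1)\Big\{[A(t)+A(u)]P_R+[A(t)+A(u)]^*P_L
 -(t-u)\,\slashed k_1\sum_i\frac{|l_i|^2P_L+|r_i|^2P_R}{N_i}\Big\}v(p_2)\,.
 \label{eq:amp2}
\end{gather}
The four chiral structures produce different helicities and do not interfere. The spin sums are $\sum|\bar uP_{L,R}v|^2=s$ and $\sum|\bar u\slashed k_1P_{L,R}v|^2=s\epsilon\sin^2\theta/4$. Denoting the angular average by $\langle\cdot\rangle_\theta$, we get in the CM frame
\begin{gather}
 \sigma v_{\tau\tau}=\frac{s\,\epsilon^2}{32\pi}\Big\langle\sin^2\theta\cos^2\theta\Big[\Big(\sum_i\frac{|l_i|^2}{N_i}\Big)^2+\Big(\sum_i\frac{|r_i|^2}{N_i}\Big)^2\Big]\Big\rangle_\theta
 +\frac1{4\pi}\big\langle|A(t)+A(u)|^2\big\rangle_\theta\,.
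 \label{eq:sv}
\end{gather}
Its threshold value is the present-day two-body rate, $\sigma_0=|A_0|^2/\pi$.

The chirality-flipping amplitude can be written as
\begin{gather}
 A(t)+A(u)=2A_0-\sum_i\frac{l_ir_i^*M_i}{D_i^2}\,\omega_i\,,\qquad
 \omega_i=\frac{\epsilon+2w/D_i}{1+\epsilon/D_i+w/D_i^2}\,.
 \label{eq:omega}
\end{gather}
We claim that $0\le\omega_i\le\epsilon$. The denominator is at least 1 by \cref{eq:N}, and the numerator is non-negative since $w\ge-\epsilon$ and $D_i>2$. For $w\le0$ the numerator is at most $\epsilon$. For $w>0$ it is at most $\epsilon\,[1+\epsilon/(2D_i)]$, which is less than $\epsilon$ times the denominator. This proves the claim. Together with \cref{eq:N} and $\langle\sin^2\theta\cos^2\theta\rangle_\theta=2/15$, it gives, at every energy,
\begin{gather}
 \sigma v_{\tau\tau}\le\Big(1+\frac\epsilon4\Big)\epsilon^2\,d_c+\Big(\sqrt{\sigma_0}+\frac{\epsilon\,S}{2\sqrt\pi}\Big)^2,
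 \qquad d_c\equiv\frac{K_L^2+K_R^2}{60\pi}\,,\qquad
 S\equiv\sum_i\frac{|l_ir_i|M_i}{D_i^2}\,.
 \label{eq:svbound}
\end{gather}
In any other frame $\sigma v$ is multiplied by $s/(4E_1E_2)\le1$, so the bound may be averaged over any velocity distribution.

If $A_0=0$, both the $v^0$ and the $v^2$ terms of \cref{eq:sv} vanish. Since $\omega_i=\epsilon\,(1-2\cos^2\theta/D_i)+{\cal O}(\epsilon^2)$, we then have $\sigma v_{\tau\tau}=d\,v^4+{\cal O}(v^6)$ with
\begin{gather}
 d=d_c+\frac1{4\pi}\Big[|A_1|^2-\frac43\,{\rm Re}(A_1A_2^*)+\frac45\,|A_2|^2\Big].
 \label{eq:d}
\end{gather}
Our $\sigma_0$ and $d_c$, and the $v^2$ term that follows from \cref{eq:omega}, agree with Ref.~\cite{Kawamura:2026}. The bracket in \cref{eq:d} is not retained there. It is usually a small correction to the $s$-wave, but it can be the dominant term when $A_0=0$.

This situation occurs in the singlet--doublet model. From \cref{eq:mass},
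\begin{gather}
 A(t)=y^Dy^S\left[{\cal M}^T({\cal M}{\cal M}^T-t)^{-1}\right]_{12}
 =-\,y^Dy^S\,\frac{\mu\det{\cal M}+\tilde\mu\,t}{(M_1^2-t)(M_2^2-t)}\,.
 \label{eq:At}
\end{gather}
The $s$-wave therefore vanishes, for all values of the portal couplings, on the surface
\begin{gather}
 y\,\det{\cal M}=\tilde y\,m_\phi^2\,.
 \label{eq:blind}
\end{gather}
We call it the \emph{blind surface}. On it,
\begin{gather}
 A_1=-\frac{y^Dy^S\tilde\mu}{D_1D_2}\,,\qquad A_2=\Big(\frac1{D_1}+\frac1{D_2}\Big)A_1\,,
 \label{eq:A12}
\end{gather}
so the mixing continues to act at freeze-out. Because $|\det{\cal M}|=M_1M_2>m_\phi^2$, \cref{eq:blind} has no solution with $\tilde y=y\neq0$. The blind surface is thus outside the parameter space of Ref.~\cite{Chakraborti:2020}.

\section{Experimental signatures}
\label{sec:signatures}
\subsection{Sharp photon signals}
\label{sec:photons}
Consider $\phi(k)\phi(k)\to\tau^-(p_1)\tau^+(p_2)\gamma(q)$ at rest. Define $z_j=p_j\cdot q/2$ for $j=1,2$, so that $x=z_1+z_2=E_\gamma/m_\phi$, and let $z_3=1-x$. We use real polarisation vectors $e$ with $e\cdot k=e\cdot q=0$, which implies $e\cdot p_2=-e\cdot p_1$. For one mediator, with the couplings and projectors stripped off, the three diagrams give
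\begin{gather}
 T=\bar u\Big[\slashed e\,\frac{\slashed p_1+\slashed q}{4z_1}\,{\cal S}(k-p_2)
 +{\cal S}(p_1-k)\,\slashed e\,{\cal S}(k-p_2)
 -{\cal S}(p_1-k)\,\frac{\slashed p_2+\slashed q}{4z_2}\,\slashed e\Big]v\,,
\end{gather}
where ${\cal S}(Q)=(\slashed Q+M)/(Q^2-M^2)$. The denominators are $M^2-(k-p_2)^2=D-2z_1$ and $M^2-(p_1-k)^2=D-2z_2$. Their product obeys
\begin{gather}
 D(D-2)\le\Pi\equiv(D-2z_1)(D-2z_2)\le D^2\,.
 \label{eq:Pi}
\end{gather}
The upper bound goes in the direction opposite to \cref{eq:N}, which is what allows the two processes to be compared.

We simplify $T$ with the Dirac equation, $2k=p_1+p_2+q$ and $\slashed k\slashed e\slashed k=-\slashed e$. With $\Gamma=2\,e\cdot p_1+\slashed e\slashed q$, the parts even and odd in $M$ are
\begin{align}
 T_{\rm even}&=\bar u\slashed ev\,\Big[-\frac1{2(D-2z_1)}+\frac D\Pi-\frac1{2(D-2z_2)}\Big]=\frac x\Pi\,\bar u\slashed ev\,,
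 \\
 T_{\rm odd}&=M\,\bar u\Gamma v\,\Big[-\frac1{4z_1(D-2z_1)}+\frac1\Pi-\frac1{4z_2(D-2z_2)}\Big]
 =-\frac{xM}{D}\Big[\frac1{4z_1z_2}-\frac1\Pi\Big]\bar u\Gamma v\,.
\end{align}
The even part carries the couplings $|l_i|^2$ or $|r_i|^2$, and the odd part $l_ir_i^*$ or its conjugate. Again the four helicity configurations add incoherently. Using $\sum_{\rm pol}(e\cdot p_1)^2=4z_1z_2z_3/x^2$, the sums over spins and polarisations are
\begin{gather}
 \sum|\bar u\slashed eP_{L,R}v|^2=\frac{8z_3(z_1^2+z_2^2)}{x^2}\,,\qquad
 \sum|\bar u\Gamma P_{L,R}v|^2=\frac{32z_1z_2(1+z_3^2)}{x^2}\,.
\end{gather}
The full amplitude is $2\sqrt{4\pi\alpha_{\rm em}}\,T$, summed over mediators, where the 2 counts the exchange of the scalars. The flux and phase space factor is $dz_1dz_2/(128\pi^3)$. Hence $\sigma v_{\tau\tau\gamma}=\sigma_\gamma+\sigma'_\gamma$, where the chirality-conserving and chirality-flipping parts are
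\begin{align}
 \frac{d\sigma_\gamma}{dz_1dz_2}&=\frac a\pi\,z_3(z_1^2+z_2^2)\Big[\Big(\sum_i\frac{|l_i|^2}{\Pi_i}\Big)^2+\Big(\sum_i\frac{|r_i|^2}{\Pi_i}\Big)^2\Big],
 \label{eq:vib}\\
 \frac{d\sigma'_\gamma}{dz_1dz_2}&=\frac a{2\pi}\,\frac{1+z_3^2}{z_1z_2}\,\big|A_0-4z_1z_2B\big|^2\,,\qquad
 B=\sum_i\frac{l_ir_i^*M_i}{D_i\Pi_i}\,.
 \label{eq:vibflip}
\end{align}
For one mediator, \cref{eq:vib} reproduces the known distribution~\cite{Toma:2013,Giacchino:2013,Ibarra:2014}. The $|A_0|^2$ term of \cref{eq:vibflip} is the usual final state radiation from a scalar source. A similar separation was used for one mediator and a massive fermion in Ref.~\cite{Colucci:2018}.

Over the triangle $z_1,z_2,z_3\ge0$ one has $\int z_3(z_1^2+z_2^2)=1/30$ and $\int z_1z_2(1+z_3^2)=2/45$. With \cref{eq:Pi}, this gives
\begin{gather}
 \sigma_\gamma\ge\frac{a}{30\pi}(K_L^2+K_R^2)=2a\,d_c\,,
 \label{eq:floor}\\
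 \sigma_\gamma\le\frac a{30\pi}\Big[\Big(\sum_i\frac{|l_i|^2}{D_i(D_i-2)}\Big)^2+(l\to r)\Big],\qquad
 \sigma'_\gamma\le\frac{16a}{45\pi}\max|B|^2\quad\text{if }A_0=0\,.
 \label{eq:ceil}
\end{gather}
Whenever $A(t)$ vanishes identically, we have $d=d_c$. \cref{eq:floor} then extends the floor $\sigma_\gamma\ge2a\,d$ to any number of mediators.

For the line we use the one-loop result of Ref.~\cite[Eqs.~(4)--(6)]{Ibarra:2014}. For one mediator with coupling $r$ to a massless right-handed lepton, the amplitude at rest is proportional to the product of the two polarisation vectors, and $\sigma v_{\gamma\gamma}=a^2|r|^4I(1/M^2)^2/(32\pi)$ with
\begin{gather}
 I(\rho)=2+{\rm Li}_2(\rho)-{\rm Li}_2(-\rho)-\frac2\rho\arcsin^2\!\sqrt\rho=\frac43\rho-\frac{16}{45}\rho^2+\dots
 \label{eq:I}
\end{gather}
The photon couples diagonally to the $F_i$, so each loop contains one species of mediator. The massless $\tau$ line conserves chirality, so there is no $l_ir_i^*$ term. The $|l_i|^2$ term is the parity image of the $|r_i|^2$ term and has the same coefficient. Therefore
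\begin{gather}
 \sigma_{\gamma\gamma}\equiv\sigma v_{\gamma\gamma}=\frac{a^2G^2}{32\pi}\,,\qquad G=\sum_i\left(|l_i|^2+|r_i|^2\right)I(1/M_i^2)\,.
 \label{eq:line}
\end{gather}
Limits on sharp spectral features are commonly quoted for $\bar Y=\sigma v_{\tau\tau\gamma}+2\sigma_{\gamma\gamma}$~\cite{Ibarra:2014,Kawamura:2020}. We shall prove upper bounds for $\bar Y$, and lower bounds for the smaller quantity $Y=\sigma_\gamma+2\sigma_{\gamma\gamma}$, which is infrared finite even when $\sigma_0\neq0$.

\subsection{A bound for arbitrary mixing}
\label{sec:bound}
Only $S$ in \cref{eq:svbound} remains to be related to observables. A heavy mediator enters $S$ with the weight $M^{-3}$, the bremsstrahlung amplitude with $M^{-4}$ and the line amplitude with $M^{-2}$. This suggests bounding $S$ by a mean of the two amplitudes. Some care is needed, because $I(\rho)$ turns negative near $\rho=1$. The inequality that we need is
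\begin{gather}
 M\le\frac\lambda2+\frac3{8\lambda}\,(1+M^2)^2\,I(1/M^2)\qquad\text{for all }M\ge1,\ \lambda\ge3\,.
 \label{eq:lemma}
\end{gather}

To prove it, put $\rho=1/M^2\le1$. The Taylor series of ${\rm Li}_2(\rho)-{\rm Li}_2(-\rho)$ has non-negative coefficients and starts with $2\rho+\frac29\rho^3$. The series
\begin{gather}
 \frac2\rho\arcsin^2\!\sqrt\rho=\sum_{n\ge1}\frac{4^n\rho^{n-1}}{n^2\binom{2n}n}=2+\frac23\rho+\frac{16}{45}\rho^2+\dots
\end{gather}
has positive coefficients whose sum is $\pi^2/2$. Replacing every higher power in it by $\rho^3$, and using $\pi^2/2-146/45<17/10$, we find $I\ge\frac43\rho-\frac{16}{45}\rho^2-\frac{17}{10}\rho^3$. Equivalently,
\begin{gather}
 \frac34(1+M^2)^2I\ge M^2-E(\rho)\,,\qquad E(\rho)=(1+\rho)^2\Big(\frac4{15}+\frac{51}{40}\rho\Big)-2-\rho\,.
\end{gather}
So \cref{eq:lemma} follows if $(\lambda-M)^2\ge E(\rho)$. The function $E$ is convex for $\rho\ge0$, with $E(0)<0$, $E(1/2)<0$, $E(4/5)<1.4$ and $E(1)<3.2$. There are three cases.

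(i) For $\rho\le1/2$, we have $E<0$.

(ii) For $1/2\le\rho\le4/5$, we have $E<1.4$ and $(\lambda-M)^2\ge(3-\sqrt2)^2>2.5$.

(iii) For $4/5\le\rho\le1$, we have $E<3.2$ and $(\lambda-M)^2\ge(3-\sqrt5/2)^2>3.5$.

This completes the proof of \cref{eq:lemma}.

We now multiply \cref{eq:lemma} by $(|l_i|^2+|r_i|^2)/(2D_i^2)$, which is at least $|l_ir_i|/D_i^2$, and sum over $i$:
\begin{gather}
 S\le\frac\lambda4\,(K_L+K_R)+\frac3{16\lambda}\,G\,.
\end{gather}
By \cref{eq:floor,eq:line}, $K_L+K_R\le\sqrt{60\pi\sigma_\gamma/a}$ and $|G|=4\sqrt{2\pi\sigma_{\gamma\gamma}}/a$. Inserting these in \cref{eq:svbound}, we arrive at our main inequality. For every $\lambda\ge3$ and every $\epsilon=s/m_\phi^2-4\ge0$,
\begin{gather}
 \boxed{\;\sigma v_{\tau\tau}\le\Big(1+\frac\epsilon4\Big)\frac{\epsilon^2\sigma_\gamma}{2a}
 +\Bigg[\sqrt{\sigma_0}+\epsilon\Bigg(\frac\lambda4\sqrt{\frac{15\,\sigma_\gamma}a}+\frac{3\sqrt{2\sigma_{\gamma\gamma}}}{8\lambda a}\Bigg)\Bigg]^2\;}
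 \label{eq:main}
\end{gather}
The right-hand side involves only annihilation rates at rest. The number of dark leptons and their masses, couplings and phases have dropped out.

By the Cauchy--Schwarz inequality, the coefficient of $\epsilon$ in the square bracket is at most $\sqrt{C_\lambda Y}$. For $\sigma_0=0$, the limit $\epsilon\to0$ therefore gives
\begin{gather}
 d\le\Big(\frac1{2a}+C_\lambda\Big)Y\,,\qquad C_\lambda=\frac{15\lambda^2}{16a}+\frac9{64\lambda^2a^2}\,.
 \label{eq:dY}
\end{gather}
At the physical value $1/a=430.51$, the choice $\lambda=3$ gives $d\le6744\,Y$. For $a\le1/540$ we may take $\lambda^4=3/(20a)$, which gives $C_\lambda=\frac{3\sqrt{15}}{16}a^{-3/2}$. These are the two lower bounds on ${\cal R}$ in \cref{eq:summary}.

\subsection{Saturation by one singlet and one doublet}
\label{sec:saturation}
For the upper bounds on ${\cal R}$, choose any $M_2>M_1>1$ and set
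\begin{gather}
 l_1=r_1=g\,,\qquad l_2=-r_2=g\tan\beta\,,\qquad\tan^2\beta=\frac{M_1D_2}{M_2D_1}\,,
 \label{eq:family}
\end{gather}
so that $A_0=0$. These couplings are realised by \cref{eq:lag}. Indeed, with $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, define
\begin{gather}
 \psi_{1R}=c_\beta F_{1R}+s_\beta F_{2R}\,,\quad\xi_R=s_\beta F_{1R}-c_\beta F_{2R}\,,\quad
 \psi_{1L}=s_\beta F_{1L}+c_\beta F_{2L}\,,\quad\xi_L=c_\beta F_{1L}-s_\beta F_{2L}\,.
\end{gather}
The Lagrangian parameters are then
\begin{gather}
 M_\varPsi=m_\xi=s_\beta c_\beta(M_1+M_2)\,,\quad
 \mu=s_\beta^2M_1-c_\beta^2M_2\,,\quad\tilde\mu=c_\beta^2M_1-s_\beta^2M_2\,,\quad y^D=y^S=\frac g{c_\beta}\,.
\end{gather}
Since $1<\tan^2\beta<M_2/M_1$, we have $M_\varPsi>\sqrt{M_1M_2}$. The neutral partner is thus also heavier than $\phi$.

Let $M_2\to\infty$ at fixed $M_1\equiv M$. As $\tan^2\beta$ grows only like $M_2$, the heavy state cancels $A_0$ but drops out of $A_1$, $A_2$, $K_{L,R}$, $B$ and $G$. With $D=M^2+1$, \cref{eq:d,eq:ceil,eq:line} give
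\begin{gather}
 {\cal R}\le\lim_{M_2\to\infty}\frac{\bar Y}d\le a\;
 \frac{\dfrac{3D^2+16M^2}{45(D-2)^2}+\dfrac a4\,D^4I(1/M^2)^2}
 {\dfrac{M^2}4\Big(1-\dfrac4{3D}+\dfrac4{5D^2}\Big)+\dfrac1{30}}\,.
 \label{eq:upper}
\end{gather}
For $M=4$, where $I(1/16)=0.08194$, the right-hand side is $a\,(0.1109+0.3256)/3.731$, which is below $2.72\times10^{-4}$. For large $M$ it is
\begin{gather}
 \Big(\frac{4a}{15M^2}+\frac{16a^2M^2}9\Big)\left[1+{\cal O}(M^{-2})\right].
\end{gather}
The first term is the bremsstrahlung and the second is the line. Either can be reduced only at the expense of the other. They are equal at $M^4=3/(20a)$, where their sum is $\frac{16}{3\sqrt{15}}a^{3/2}$. This matches the lower bound and completes the proof of \cref{eq:summary}.

A moderate hierarchy already breaks the old floor. Take $(M_1,M_2)=(3,7)$, for which $\tan^2\beta=15/7$, $\mu=-2/11$ and $\tilde\mu=-42/11$. In units of $g^2$,
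\begin{gather}
 A_1=0.024\,,\quad A_2=0.00288\,,\quad K_{L,R}=\frac{19}{1750}\,,\quad|B|\le\frac3{800}\,,\quad G=0.4034\,.
\end{gather}
It follows that $\pi d=1.265\times10^{-4}g^4$ and $\pi\bar Y\le4.06\times10^{-5}a\,g^4$. Hence $\bar Y/d<7.5\times10^{-4}$, more than six times below $2a$. For $m_\phi=50$~GeV, this point has charged dark leptons at 150 and 350~GeV, $M_\varPsi=233$~GeV and $(y,\tilde y)=(-0.052,-1.10)$. A small fractional shift $\zeta$ of $y$ away from the blind surface regenerates $\sigma_0\simeq5\,\zeta^2d$.

The gain requires $|\tilde\mu|\gtrsim m_\phi$, as we now show. Expanding $D_1D_2=\det({\cal M}^T{\cal M}+1)$, one verifies the identity
\begin{gather}
 (1+\mu^2)\,D_1D_2=(M_\varPsi^2+\mu^2+1)(m_\xi^2+\mu^2+1)+(\mu\det{\cal M}-\tilde\mu)^2\,.
 \label{eq:identity}
\end{gather}
The last term vanishes on the blind surface. Further, $K_L=(y^D)^2[({\cal M}^T{\cal M}+1)^{-2}]_{11}$ and $K_R=(y^S)^2[({\cal M}{\cal M}^T+1)^{-2}]_{22}$. Since $(X^2)_{jj}\ge(X_{jj})^2$ for a real symmetric matrix $X$,
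\begin{gather}
 \sqrt{K_L}\ge|y^D|\,\frac{m_\xi^2+\mu^2+1}{D_1D_2}\,,\qquad
 \sqrt{K_R}\ge|y^S|\,\frac{M_\varPsi^2+\mu^2+1}{D_1D_2}\,.
 \label{eq:Klow}
\end{gather}
\cref{eq:A12,eq:identity,eq:Klow} give $A_1^2\le\tilde\mu^2K_LK_R\le30\pi\tilde\mu^2d_c$. The bracket in \cref{eq:d} is at most $A_1^2$, because $1/D_1+1/D_2<1$. With \cref{eq:floor}, we conclude that everywhere on the blind surface
\begin{gather}
 \sigma_\gamma\ge\frac{2a\,d}{1+15\,\tilde y^2v_H^2/(4m_\phi^2)}\,.
 \label{eq:ytilde}
\end{gather}
For a perturbative $\tilde y$, a large suppression is therefore confined to DM at or below the weak scale. For $|\tilde y|\le1$ and $m_\phi\ge500$~GeV, the floor is lowered by less than a factor of two.

\subsection{The symmetric mass matrix and the $\tau$ mass}
\label{sec:tau}
We return to the model of Ref.~\cite{Chakraborti:2020}, where $\tilde y=y$. Its eigenstates $\psi$ and $\chi$ have masses $m_\psi>m_\chi>m_\phi$ and couplings $(l,r)_\psi=(c_\alpha y^D,s_\alpha y^S)$ and $(l,r)_\chi=(-s_\alpha y^D,c_\alpha y^S)$, with $\alpha$ the mixing angle. Although the blind surface is absent, the $\tau$ mass supplies a second chirality flip with which the mixing can interfere.

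At threshold the mediator carries the momentum $Q=(p_1-p_2)/2$, with $Q^2=m_\tau^2-m_\phi^2$ and $\bar u\slashed QP_{L,R}v=\frac12m_\tau\bar uv$. Let $\Delta_i=m_i^2+m_\phi^2-m_\tau^2$. The tree level rate, exact in $m_\tau$, is then
\begin{gather}
 \sigma_0=\frac1\pi\Big(1-\frac{m_\tau^2}{m_\phi^2}\Big)^{3/2}
 \Big\{\frac{m_\tau}2\left[P_D\,(y^D)^2+P_S\,(y^S)^2\right]-V\,y^Dy^S\Big\}^2,
 \label{eq:s0tau}\\
 P_D=\frac{c_\alpha^2}{\Delta_\psi}+\frac{s_\alpha^2}{\Delta_\chi}\,,\qquad
 P_S=\frac{s_\alpha^2}{\Delta_\psi}+\frac{c_\alpha^2}{\Delta_\chi}\,,\qquad
 V=s_\alpha c_\alpha\Big(\frac{m_\chi}{\Delta_\chi}-\frac{m_\psi}{\Delta_\psi}\Big).
\end{gather}
It has a zero at non-vanishing couplings if and only if $V^2\ge m_\tau^2P_DP_S$, namely at
\begin{gather}
 \frac{y^S}{y^D}=\frac{V\pm\sqrt{V^2-m_\tau^2P_DP_S}}{m_\tau P_S}\,.
 \label{eq:zero}
\end{gather}
Only the ratio of the couplings is fixed. Along \cref{eq:zero}, the tree level two-body channel thus places no limit on their size, whereas Ref.~\cite{Chakraborti:2020} found a weakened limit. All four indirect search benchmarks of that work satisfy the condition on $V$, and \cref{tab:bp} gives the smaller root for each.

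\begin{table}[!ht]
 \centering
 {\setlength{\tabcolsep}{0.7em}
 \begin{tabular}{c|c c c|c c|c c}
 \hline
 &$(m_\phi,m_\psi,m_\chi)$ [GeV]&$(y^D,y^S)$&$s_\alpha$&Ref.~\cite{Chakraborti:2020}&\cref{eq:s0tau}&$y^S$ for $\sigma_0=0$&$\sigma_\gamma\ge$\\
 \hline\hline
 BP1&$(100,600,110)$&$(2.5,\,0)$&$0.03$&$8.64$&$8.6$&$0.061$&$0.009$\\
 BP2&$(105,600,130)$&$(2.0,\,0)$&$0.45$&$62.3$&$41$&$0.014$&$4.3$\\
 BP3&$(125,300,140)$&$(1.75,\,0.03)$&$0.25$&$13.9$&$7.9$&$0.060$&$1.8$\\
 BP4&$(150,400,175)$&$(2.5,\,0)$&$0.27$&$59.8$&$48$&$0.050$&$3.6$\\
 \hline
 \end{tabular}}
 \caption{The benchmarks of Ref.~\cite{Chakraborti:2020}, with rates in units of $10^{-28}~{\rm cm^3/s}$. The middle block compares the rate quoted there with \cref{eq:s0tau} at the same point. The last block gives the value of $y^S$ that cancels the two-body rate, and the bound of \cref{eq:floor} at that value.}
 \label{tab:bp}
\end{table}

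\cref{eq:s0tau} reproduces the quoted rate for BP1. For the other points, the quoted rates are larger by three to five times the last column. This is what one would expect if they include the radiative channel, though we have not verified that they do. We have also not refitted the relic density after changing $y^S$.

The cancellation does not remove the photons. For $\tilde y=y$, \cref{eq:At} shows that $A(t)$ equals $V y^Dy^S$ times a function of $t$ and the masses. At a zero of \cref{eq:s0tau}, the entire chirality-flipping amplitude is therefore of order $m_\tau$. The floor $\sigma_\gamma\ge2a\,d$ then holds up to terms that vanish with $m_\tau$. To go below it, one needs $\tilde y\neq y$.

\subsection{Combined parameter region}
\label{sec:combined}
Finally, we combine the above with the relic density. In the singlet--doublet model, $\phi\phi\to\nu_\tau\bar\nu_\tau$ also contributes. It obeys \cref{eq:svbound} with $\sigma_0=S=K_R=0$ and with $K_L$ replaced by $K_\nu=(y^D)^2/(M_\varPsi^2+1)^2$. We have $K_\nu\le K_L$ in both of the cases considered above. On the blind surface, \cref{eq:identity,eq:Klow} give $\sqrt{K_L}\ge|y^D|(1+\mu^2)/(M_\varPsi^2+\mu^2+1)\ge\sqrt{K_\nu}$. In the model of \cref{sec:tau}, it follows from $M_\varPsi=c_\alpha^2m_\psi+s_\alpha^2m_\chi$ and the convexity of $(M^2+1)^{-2}$ for $M\ge1$. The neutrinos thus at most double the first term of \cref{eq:main}. Since $1/a+C_3<6960$,
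\begin{gather}
 \sqrt{\sigma v_{\tau\tau}+\sigma v_{\nu\nu}}\le\sqrt{\sigma_0}+\epsilon\sqrt{6960\,(1+\epsilon/4)\,Y}\,.
 \label{eq:total}
\end{gather}
For a general dark lepton sector, the same holds with the neutrino term omitted.

The remaining step uses the standard freeze-out approximation~\cite{Griest:1991,Gondolo:1991}, so the numbers below are estimates, good to a few tens of percent. With $x_f=m_\phi/T_f\simeq25$, the observed abundance requires the average of $\langle\sigma_{\rm eff}v\rangle$ over $0<T<T_f$ to equal $\sigma_{\rm th}\simeq2.2\times10^{-26}~{\rm cm^3/s}$~\cite{Steigman:2012}. The same average of $\epsilon^2$ is $20/x_f^2$ at leading order in $1/x_f$. Let $f$ be the fraction of $\sigma_{\rm th}$ supplied by the channels in \cref{eq:total}, the rest coming, e.g., from coannihilation. The triangle inequality for this average gives
\begin{gather}
 \sqrt{\sigma_0}+15\sqrt Y\gtrsim\sqrt{f\,\sigma_{\rm th}}\,.
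 \label{eq:thermal}
\end{gather}
We draw three inferences.

(i) A relic with $\sigma_0\simeq0$ has $Y\gtrsim f\times10^{-28}~{\rm cm^3/s}$. Continuum and sharp-feature limits that together violate \cref{eq:thermal} would exclude all mixing patterns at once.

(ii) On the blind surface with $|\tilde y|\le1$ and $m_\phi\ge500$~GeV, \cref{eq:ytilde} raises this to $\sigma_\gamma\gtrsim f\times10^{-27}~{\rm cm^3/s}$, with the neutrinos included.

(iii) The 50~GeV example of \cref{sec:saturation} reaches the thermal value $d\simeq7\times10^{-25}~{\rm cm^3/s}$ for $y^D=y^S\simeq2.5$. It then has $\bar Y\lesssim5\times10^{-28}~{\rm cm^3/s}$, while any unmixed model with the same $d$ gives at least $3\times10^{-27}~{\rm cm^3/s}$.

\section{Conclusion}
\label{sec:conc}
We have determined the extent to which dark sector mixing can hide a leptophilic real scalar from gamma-ray searches. Our findings are as follows.

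(1) For any dark lepton sector, \cref{eq:main} bounds the annihilation into $\tau^+\tau^-$ at all energies by the present-day two-body, bremsstrahlung and line rates.

(2) The singlet--doublet model has a blind surface, $y\det{\cal M}=\tilde y\,m_\phi^2$. There the $s$-wave and the $v^2$ term vanish, while the mixing still enhances freeze-out.

(3) The smallest sharp photon yield, relative to the $v^4$ coefficient, is of order $\alpha_{\rm em}^{3/2}$ with mixing and of order $\alpha_{\rm em}$ without it. We have found the leading coefficient exactly, and the value at the physical coupling within a factor of two. Adding more dark leptons cannot improve the leading coefficient.

(4) In the model of Ref.~\cite{Chakraborti:2020}, the two-body signal vanishes along \cref{eq:zero}, but the photon floor of the unmixed model remains.

These results are of leading order, with a negligible Higgs portal and with $m_\tau=0$ outside \cref{sec:tau}. Loop corrections and the $\tau$ mass will shift the blind surface. Final states with a $W$, $Z$ or Higgs boson are not counted in $Y$ and provide additional signals. A relic produced mainly by coannihilation has a small $f$ and is only weakly constrained by \cref{eq:thermal}. Lastly, the points of \cref{sec:saturation} show that the inequality is sharp, and we do not claim that they pass all other constraints. They need light DM and a large $\tilde y$, which electroweak precision data, $h\to\tau\tau$ and LHC searches will restrict and may exclude. Such constraints can only raise the smallest allowed signal, so the lower bounds derived here are unaffected.

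\end{document}
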